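\documentclass[notitlepage,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ps}{\mathcal P_{\!s}}
\newcommand{\Db}{\mathbb D_b}
\newcommand{\Lb}{\mathbb L_b}
\newcommand{\me}{\mathbf e}
\newcommand{\E}{H^{k;b}_{\cL,\me}}

\begin{document}

\title{Higher order extensions of fractional operators\\ via Gaussians and Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract.}
We give a short proof of the theorem of Musina and Nazarov which describes the non-integer
powers $\cL^s$, $s>0$, of a positive self-adjoint operator through an extension problem of order
$2\lceil s\rceil$. The profile of the extension is an integral of Gaussians that converges absolutely in the
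energy space. The energy identity then becomes Taylor's formula in the time variable, for all orders at once.}

\medskip
\noindent
{\footnotesize {\bf Keywords:} Fractional powers; Extension problem; Heat kernel; Sharp trace inequality.}

\noindent
{\footnotesize {\bf Mathematics Subject Classification:} 35R11; 34G10; 46E40.}

\section{Introduction}

For $s\in(0,1)$, the fractional Laplacian $(-\Delta)^s$ is the Dirichlet-to-Neumann map of a weighted
second order equation in one more variable \cite{MO,CS}. Stinga and Torrea \cite{ST} carried this description over to
abstract operators; see also \cite{GMS}. Orders $s>1$ were considered, among others, in \cite{CG,Y,RS,Case,CM}.
Musina and Nazarov \cite{MN} obtained a variational theory for every non-integer power of a positive operator in a
Hilbert space, which has since been used in numerical analysis \cite{OS}. The purpose of this note is to
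prove their main theorem in a simpler way.

We keep the setting of \cite{MN}. Thus $\cL$ is a positive definite self-adjoint operator with discrete spectrum
in a real separable Hilbert space $\cH$, and $(\varphi_j)$ is an orthonormal basis with
$\cL\varphi_j=\lambda_j\varphi_j$, $0<\lambda_1\le\lambda_2\le\dots$. For $\sigma\in\R$, the space $\cH^\sigma_\cL$ consists of the
series $u=\sum_ju_j\varphi_j$ such that
$$
\|u\|^2_{\cH^\sigma_\cL}=\sum_j\lambda_j^\sigma u_j^2<\infty .
$$
The power $\cL^su=\sum_j\lambda_j^su_j\varphi_j$ maps $\cH^s_\cL$ onto its dual $\cH^{-s}_\cL$, with
$\langle\cL^su,v\rangle=\sum_j\lambda_j^su_jv_j$.

For $b\in(-1,1)$ consider the following operators on curves $U:\R\to\cH$:
$$
\Db U=-|y|^{-b}\partial_y(|y|^b\partial_yU),\qquad \Lb U=\Db U+\cL U .
$$
The energy space $\E=\E(\R\to\cH)$ is the form domain of $\Lb^k$ on even curves, for the measure $|y|^bdy$.
Its precise definition, which is that of \cite{MN}, is recalled in Sections \ref{S:spaces} and \ref{S:curves}.
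The extension of $u$ is the curve
\begin{equation}\label{eq:P}
\Ps[u](y)=\sum_j\psi_s(\sqrt{\lambda_j}\,y)\,u_j\varphi_j,\qquad
\psi_s(y)=\frac{2^{1-s}}{\Gamma(s)}\,|y|^sK_s(|y|),
\end{equation}
where $K_s$ is the Macdonald function.

\begin{Theorem}[{\cite[Theorem 1.1]{MN}}]\label{T:main}
For non-integer $s>0$ set
\begin{equation}\label{eq:parameters}
k=\lfloor s\rfloor+1,\qquad b=1-2(s-\lfloor s\rfloor),\qquad
d_s=2^b\,\Gamma\Big(\frac{1+b}2\Big)\frac{(k-1)!}{\Gamma(s)} .
\end{equation}
If $u\in\cH^s_\cL$, then
\begin{itemize}
\item[$i)$] $\Ps[u]\in\E$ and $\|\Ps[u]\|^2_{\E}=2d_s\|u\|^2_{\cH^s_\cL}$;
\item[$ii)$] $\Ps[u]$ is the unique curve of least norm in $\{V\in\E~|~V(0)=u\}$;
\item[$iii)$] every $V\in\E$ satisfies $V(0)\in\cH^s_\cL$ and $(\Ps[u],V)_{\E}=2d_s\langle\cL^su,V(0)\rangle$;
\item[$iv)$] $\Ps[u]\in\mathcal C^\infty(\R_+\to\cH^\sigma_\cL)$ for all $\sigma$, $\ \Lb^k\Ps[u]=0$ on $\R_+$, and, as $y\to0^+$,
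$$
\Ps[u](y)\to u\ \text{ in }\cH^s_\cL,\qquad
y^b\partial_y\big(\Lb^{k-1}\Ps[u]\big)(y)\to-d_s\cL^su\ \text{ in }\cH^{-s}_\cL .
$$
\end{itemize}
\end{Theorem}

As in \cite{MN}, we separate variables. The difficulty is then at $y=0$, where $\Db$ is singular and $\psi_s$ has
limited smoothness. In \cite{MN} the case $s<1$ is treated first, using a density theorem for weighted Sobolev
spaces. For $s>1$, Bessel recurrences and a H\"older regularity bootstrap place $\psi_s$ in the energy space, and an
integration by parts formula, proved separately for even and odd $k$, lowers the order to $s-\lfloor s\rfloor$.
A trace inequality is established beforehand.

Our proof makes no use of the derivatives of $\psi_s$ at the origin. Up to constants,
$$
\psi_s=\int_0^\infty t^{k-1}G_t\,dt ,
$$
where the Gaussian $G_t$ is the heat kernel of $\Db+1$ with pole at $0$. The integral converges absolutely in the energy
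norm, because $s>0$. Let $f(t)$ be the weighted $L^2$ product of $G_t$ with a function $\eta$. By the heat equation,
their energy product is $(-1)^kf^{(k)}(t)$. By Taylor's formula, the energy product of $\psi_s$ and $\eta$ is therefore a
multiple of $f(0^+)$, that is, of $\eta(0)$. This requires no recurrences, no regularity bootstrap, no density theorem and no
distinction between $s<1$ and $s>1$. The trace theorem comes out as a consequence, with its sharp constant.

Several ingredients have a history. Writing Bessel potentials as integrals of heat kernels is classical
\cite[Chapter V, \S3]{Stein}; see \cite{DS} for the Bessel operator. The integral formula (\ref{eq:psi}) below, which is
the only fact about $K_s$ that we quote, underlies the semigroup method of \cite{ST,GMS,RS}. Our computation for $iv)$
follows that method. Biswas and Stinga \cite{BS} used it to prove a Banach space counterpart of $iv)$ for all
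non-integer $s>0$; their theorem does not include the energy statements $i)$--$iii)$. Even extensions, and the
interpretation of the extension as the adjoint of the trace, appear in \cite{CM}. What we add is the derivation of
$i)$--$iii)$ from the convergence of the integral in the energy space and Taylor's formula.

Section \ref{S:spaces} recalls the scalar spaces. Section \ref{S:Gauss} contains the argument just outlined, and
Theorem \ref{T:main} follows by summation in Section \ref{S:curves}. Section \ref{S:more}, which is not needed for the proof,
treats negative orders and a density question from \cite{MN}.

\medskip
\noindent
{\footnotesize {\bf Notation.} We write $\R_+=(0,\infty)$, $L^{2;b}=L^2(\R;|y|^bdy)$ and
$H^{1;b}=\{\eta\in L^{2;b}~|~\eta'\in L^{2;b}\}$, the prime being the weak derivative in $y$. The Schwartz class on $\R$ is
$\mathcal S$. The subscript $\me$ selects the even elements of a space. Statements in \cite{MN} are numbered as in the arXiv version.\par}

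\section{Weighted spaces of even functions}\label{S:spaces}

Fix $b\in(-1,1)$ and $\lambda>0$, and put $A=\Db+\lambda$. By the Cauchy--Schwarz inequality, $L^{2;\pm b}$ embeds
in $L^1_{\rm loc}(\R)$. Hence functions in $H^{1;\pm b}$ are locally absolutely continuous, convergence in $H^{1;b}$ implies
locally uniform convergence, and
\begin{equation}\label{eq:growth}
|\eta(y)-\eta(0)|^2\le\frac{|y|^{1-b}}{1-b}\,\|\eta'\|^2_{L^{2;b}}\qquad\text{for }\eta\in H^{1;b}.
\end{equation}
We abbreviate the spaces $H^{m;b}_\me(\R)$ of \cite{MN} to $X^m$. They are $X^0=L^{2;b}_\me$, $X^1=H^{1;b}_\me$,
$$
X^2=\{\eta\in X^1~|~|y|^b\eta'\in H^{1;-b}\},\qquad
X^m=\{\eta\in X^{m-1}~|~\Db\eta\in X^{m-2}\}\quad(m\ge3).
$$
With $(\cdot,\cdot)_0$ the scalar product of $L^{2;b}$, their scalar products are
$$
(\phi,\eta)_1=(\phi',\eta')_0+\lambda(\phi,\eta)_0,\qquad
(\phi,\eta)_m=(A\phi,A\eta)_{m-2}\quad(m\ge2).
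$$
We write $(\cdot,\cdot)_{\lambda,m}$ and $\|\cdot\|_{\lambda,m}$ when $\lambda$ varies.

\begin{Lemma}\label{L:spaces}
\begin{itemize}
\item[$i)$] If $\phi\in\mathcal S_\me$ and $m\ge0$, then $\phi\in X^m$ and $(\phi,\eta)_m=(A^m\phi,\eta)_0$ for all $\eta\in X^m$.
\item[$ii)$] Each $X^m$ is complete, and $\sqrt\lambda\,\|\eta\|_{m-1}\le\|\eta\|_m$ for $\eta\in X^m$, $m\ge1$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\phi\in X^2$, $\eta\in X^1$. The function $w=|y|^b\phi'\eta$ is locally absolutely continuous, and both $w$ and
$w'=|y|^b(\phi'\eta'-\eta\,\Db\phi)$ are integrable. So $\int_\R w'\,dy=0$, that is,
\begin{equation}\label{eq:Green}
(\phi,\eta)_1=(A\phi,\eta)_0 .
\end{equation}
In particular, $A$ is symmetric on $X^2$.

If $\phi\in\mathcal S_\me$ then $\phi'/y\in\mathcal S_\me$. Since $y|y|^b$ is locally absolutely continuous, we get $\phi\in X^2$ and
$A\phi\in\mathcal S_\me$; hence $\mathcal S_\me\subset X^m$ for all $m$. The identity in $i)$ is trivial for $m=0$ and is
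(\ref{eq:Green}) for $m=1$. For $m\ge2$, induction gives
$(\phi,\eta)_m=(A\phi,A\eta)_{m-2}=(A^{m-1}\phi,A\eta)_0=(A^m\phi,\eta)_0$.

The inequality in $ii)$ is clear for $m=1$. For $m=2$ it follows from
$\|\eta\|_1^2=(A\eta,\eta)_0\le\|\eta\|_2\|\eta\|_0$, and for larger $m$ from the recursive definition.
The spaces $X^0,X^1$ are complete. If $(\eta_n)$ is a Cauchy sequence in $X^m$, $m\ge2$, then by induction $\eta_n\to\eta$ in
$X^{m-1}$ and $A\eta_n\to\zeta$ in $X^{m-2}$. Passing to the limit in $(|y|^b\eta_n')'=|y|^b(\lambda\eta_n-A\eta_n)$ in the sense of
distributions, we find $\eta\in X^2$ and $A\eta=\zeta$. Thus $\eta_n\to\eta$ in $X^m$.
\end{proof}

\section{Gaussians and the Macdonald function}\label{S:Gauss}

Put $a=\frac{1+b}2$ and $\kappa=4^a\Gamma(a)$, so that
\begin{equation}\label{eq:mass}
\int_\R|y|^be^{-y^2/(4t)}\,dy=\kappa\,t^a\qquad(t>0).
\end{equation}
The Gaussians
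$$
G_t(y)=t^{-a}e^{-\lambda t-y^2/(4t)},\qquad t>0,
$$
belong to $\mathcal S_\me$ and solve the heat equation
\begin{equation}\label{eq:heat}
AG_t=\Big(\lambda+\frac at-\frac{y^2}{4t^2}\Big)G_t=-\partial_tG_t .
\end{equation}

\begin{Lemma}\label{L:Gauss}
For every $m\ge0$ the map $t\mapsto G_t$ is continuous from $\R_+$ to $X^m$, and
\begin{align}
(G_t,\eta)_m&=(-\partial_t)^m(G_t,\eta)_0&&\text{for }\eta\in X^m,\label{eq:derivative}\\
\|G_t\|_m^2&\le C\,t^{-m-a}e^{-\lambda t}&&\text{with }C=C(m,b,\lambda),\label{eq:size}\\
\lim_{t\to0^+}(G_t,\eta)_0&=\kappa\,\eta(0)&&\text{for }\eta\in X^1.\label{eq:delta}
\end{align}
\end{Lemma}

\begin{proof}
Lemma \ref{L:spaces}, (\ref{eq:heat}) and differentiation under the integral sign give (\ref{eq:derivative}).
By (\ref{eq:mass}) we have $(G_t,G_\tau)_0=h(t+\tau)$, where $h(t)=\kappa t^{-a}e^{-\lambda t}$. Therefore
$$
(G_t,G_\tau)_m=(-1)^mh^{(m)}(t+\tau).
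$$
This proves the continuity and, for $\tau=t$, the bound (\ref{eq:size}). Finally,
$$
(G_t,\eta)_0=e^{-\lambda t}\int_\R|z|^be^{-z^2/4}\,\eta(\sqrt t\,z)\,dz\longrightarrow\kappa\,\eta(0)
$$
by (\ref{eq:growth}) and dominated convergence.
\end{proof}

We use Taylor's formula in the following form. If $f\in\mathcal C^k(\R_+)$, the functions $f,\dots,f^{(k-1)}$ decay
exponentially at infinity, and $t^{k-1}f^{(k)}\in L^1(\R_+)$, then
\begin{equation}\label{eq:Taylor}
\int_0^\infty t^{k-1}(-\partial_t)^kf(t)\,dt=(k-1)!\,f(0^+).
\end{equation}
Indeed, integration by parts gives $\int_\varepsilon^\infty(t-\varepsilon)^{k-1}(-\partial_t)^kf\,dt=(k-1)!\,f(\varepsilon)$,
and dominated convergence applies as $\varepsilon\to0^+$.

The classical integral representation of $K_\nu=K_{-\nu}$, see \cite[10.32.10]{DLMF}, reads
\begin{equation}\label{eq:psi}
\psi_\nu(y)=\frac1{\Gamma(\nu)}\int_0^\infty r^{\nu-1}e^{-r-y^2/(4r)}\,dr\qquad(\nu>0).
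\end{equation}
Thus $\psi_\nu$ is continuous and $0<\psi_\nu\le\psi_\nu(0)=1$. For $y\ge\delta>0$ we have
$r+\frac{y^2}{4r}\ge\frac y2+\frac r2+\frac{\delta^2}{8r}$. So (\ref{eq:psi}) may be differentiated under the integral sign on $\R_+$,
and $\psi_\nu$ and all its derivatives decay exponentially at infinity. We put $\psi_{\nu,\lambda}(y)=\psi_\nu(\sqrt\lambda\,y)$.

\begin{Theorem}\label{T:scalar}
Let $s,k,b,d_s$ be as in (\ref{eq:parameters}). Then $\psi_{s,\lambda}\in X^k$ and
\begin{equation}\label{eq:key}
(\psi_{s,\lambda},\eta)_k=2d_s\lambda^s\,\eta(0)\qquad\text{for all }\eta\in X^k .
\end{equation}
Moreover, on $\R_+$ we have
\begin{equation}\label{eq:ode}
A^k\psi_{s,\lambda}=0,\qquad y^b\partial_yA^{k-1}\psi_{s,\lambda}=-d_s\lambda^s\,\psi_{a,\lambda}.
\end{equation}
\end{Theorem}

\begin{proof}
Let $c=\lambda^s/\Gamma(s)$. By (\ref{eq:parameters}), $s=k-a$ and $c\,(k-1)!\,\kappa=2d_s\lambda^s$. The substitution
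$r=\lambda t$ in (\ref{eq:psi}) gives
\begin{equation}\label{eq:mixture}
\psi_{s,\lambda}(y)=c\int_0^\infty t^{k-1}G_t(y)\,dt .
\end{equation}
By (\ref{eq:size}),
\begin{equation}\label{eq:L1}
t^{k-1}\|G_t\|_k\le\sqrt C\;t^{\frac s2-1}e^{-\lambda t/2}\in L^1(\R_+).
\end{equation}
Hence $c\int_0^\infty t^{k-1}G_t\,dt$ converges absolutely in the Hilbert space $X^k$. Its value is $\psi_{s,\lambda}$,
since point evaluations are continuous on $X^k$. In particular $\psi_{s,\lambda}\in X^k$.

Given $\eta\in X^k$, put $f(t)=(G_t,\eta)_0$. By (\ref{eq:derivative}), $|f^{(m)}(t)|\le\|G_t\|_m\|\eta\|_m$ for $m\le k$,
so (\ref{eq:size}) and (\ref{eq:L1}) allow us to apply (\ref{eq:Taylor}). Together with (\ref{eq:delta}), this yields
$$
(\psi_{s,\lambda},\eta)_k=c\int_0^\infty t^{k-1}(G_t,\eta)_k\,dt
=c\int_0^\infty t^{k-1}(-\partial_t)^kf\,dt=c\,(k-1)!\,\kappa\,\eta(0),
$$
which is (\ref{eq:key}).

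Now fix $y>0$. Then $G_t(y)$ and its derivatives vanish exponentially fast as $t\to0^+$ and as $t\to\infty$.
Apply powers of $A$ to (\ref{eq:mixture}), use (\ref{eq:heat}) and integrate by parts in $t$:
$$
A^{k-1}\psi_{s,\lambda}(y)=c\,(k-1)!\int_0^\infty G_t(y)\,dt,\qquad
A^k\psi_{s,\lambda}(y)=-c\,(k-1)!\int_0^\infty\partial_tG_t(y)\,dt=0 .
$$
Lastly, the substitution $r=y^2/(4t)$ and (\ref{eq:psi}) give
$$
y^b\partial_y\int_0^\infty G_t(y)\,dt
=-\frac12\int_0^\infty\Big(\frac{y^2}t\Big)^{a}e^{-\lambda t-y^2/(4t)}\,\frac{dt}t
=-\frac\kappa2\,\psi_{a,\lambda}(y),
$$
and (\ref{eq:ode}) follows.
\end{proof}

\section{Curves in $\cH$; proof of Theorem \ref{T:main}}\label{S:curves}

Following \cite[Section 4]{MN}, the space $\E$ consists of the curves $V=\sum_jV_j\varphi_j$ in $L^2(\R\to\cH;|y|^bdy)$ with
all $V_j\in X^k$ and finite norm, for the scalar product
$$
(U,V)_{\E}=\sum_j(U_j,V_j)_{\lambda_j,k}.
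$$
Lemma \ref{L:spaces} gives $\|V_j\|^2_{\lambda_1,1}\le\lambda_1^{1-k}\|V_j\|^2_{\lambda_j,k}$. So whenever
$\sum_j\|V_j\|^2_{\lambda_j,k}<\infty$, the series $\sum_jV_j\varphi_j$ converges in $L^2(\R\to\cH;|y|^bdy)$ and locally uniformly.
Its sum $V\in\E$ is continuous, and $V(0)=\sum_jV_j(0)\varphi_j$.

\begin{proof}[Proof of Theorem \ref{T:main}]
Taking $\eta=\psi_{s,\lambda}$ in (\ref{eq:key}) we get $\|\psi_{s,\lambda}\|^2_{\lambda,k}=2d_s\lambda^s$. The coordinates of $\Ps[u]$
are $u_j\psi_{s,\lambda_j}$, so $i)$ follows by summation.

Let $V\in\E$. By (\ref{eq:key}), $V_j-V_j(0)\psi_{s,\lambda_j}$ is orthogonal to $\psi_{s,\lambda_j}$. Hence
$$
\|V_j\|^2_{\lambda_j,k}=2d_s\lambda_j^sV_j(0)^2+\|V_j-V_j(0)\psi_{s,\lambda_j}\|^2_{\lambda_j,k}.
$$
Summing over $j$, we see that $V(0)\in\cH^s_\cL$ and
$$
\|V\|^2_{\E}=2d_s\|V(0)\|^2_{\cH^s_\cL}+\big\|V-\Ps[V(0)]\big\|^2_{\E}.
$$
Since $\Ps[u](0)=u$, this proves $ii)$, as well as the sharp trace inequality. Another use of (\ref{eq:key}) gives $iii)$:
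$$
(\Ps[u],V)_{\E}=\sum_ju_j(\psi_{s,\lambda_j},V_j)_{\lambda_j,k}=2d_s\sum_j\lambda_j^su_jV_j(0)=2d_s\langle\cL^su,V(0)\rangle .
$$

We turn to $iv)$. Fix $\delta>0$, $\sigma\in\R$ and an integer $n\ge0$. By the exponential decay of $\partial_y^n\psi_s$, the
numbers $\lambda_j^{\sigma/2}\,\partial_y^n\psi_{s,\lambda_j}(y)$ are bounded uniformly in $j\ge1$ and $y\ge\delta$.
Thus the series (\ref{eq:P}) and its termwise derivatives converge in $\cH^\sigma_\cL$, uniformly for $y\ge\delta$.
It follows that $\Ps[u]\in\mathcal C^\infty(\R_+\to\cH^\sigma_\cL)$ and that the powers of $\Lb$ act on it term by term.
Now (\ref{eq:ode}) gives $\Lb^k\Ps[u]=0$ on $\R_+$, and we have
\begin{align*}
\|\Ps[u](y)-u\|^2_{\cH^s_\cL}&=\sum_j\lambda_j^su_j^2\big(1-\psi_{s,\lambda_j}(y)\big)^2,\\
\big\|y^b\partial_y\big(\Lb^{k-1}\Ps[u]\big)(y)+d_s\cL^su\big\|^2_{\cH^{-s}_\cL}
&=d_s^2\sum_j\lambda_j^su_j^2\big(1-\psi_{a,\lambda_j}(y)\big)^2 .
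\end{align*}
Both series tend to $0$ as $y\to0^+$, by dominated convergence.
\end{proof}

\section{Two consequences}\label{S:more}

\subsection{Negative orders}

Let $\zeta\in\cH^{-s}_\cL$ and $u=\cL^{-s}\zeta$. Items $i)$, $iii)$ and $iv)$ of Theorem \ref{T:main} for this $u$ are the
corresponding items of \cite[Theorem 1.2]{MN}. By $i)$ and $iii)$, every $V\in\E$ satisfies
$$
\|V\|^2_{\E}-4d_s\langle\zeta,V(0)\rangle=\|V-\Ps[u]\|^2_{\E}-2d_s\|\zeta\|^2_{\cH^{-s}_\cL}.
$$
So the left-hand side has minimum $-2d_s\|\zeta\|^2_{\cH^{-s}_\cL}$, attained only at $\Ps[\cL^{-s}\zeta]$. This is the remaining item of that theorem.

\subsection{Density of smooth functions}

The same Gaussians answer the question in \cite[Remark 2.7]{MN}.

\begin{Corollary}
For all $b\in(-1,1)$ and $m\ge1$, smooth even functions with compact support are dense in $X^m=H^{m;b}_\me(\R)$.
\end{Corollary}

\begin{proof}
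Let $\eta\in X^m$ be orthogonal to all such functions, and choose one of them, $\chi$, equal to $1$ near the origin.
By Lemma \ref{L:spaces}, $(A^m(\chi(\cdot/R)G_t),\eta)_0=0$. Letting $R\to\infty$ we obtain $(G_t,\eta)_m=0$ for every $t>0$.
By (\ref{eq:derivative}), $t\mapsto(G_t,\eta)_0$ is then a polynomial. It tends to $0$ at infinity by (\ref{eq:size}), so it
vanishes identically. With $r=y^2$ and $p=1/(4t)$, this means that
$$
\int_0^\infty r^{a-1}\eta(\sqrt r)\,e^{-pr}\,dr=0\qquad\text{for all }p>0 .
$$
The Laplace transform is injective, hence $\eta=0$.
\end{proof}

\end{document}
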